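# Anisotropic area blow-up sets in every codimension, and boundary curvature estimates without stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis, De Rosa and Hirsch proved that, in codimension one, the area blow-up set of varifolds with controlled anisotropic first variation satisfies a maximum principle. We prove a stronger condition in every codimension, and show that it is also sufficient when the integrand is autonomous. We then show that the pointwise maximum principle holds only for convex integrands in codimension one and for Euclidean area. For a generic integrand in codimension at least two, the blow-up sets are exactly the closed sets with no compact component. Finally, we extend their boundary curvature estimate from stable embedded surfaces in $\mathbb R^3$ to stationary immersed hypersurfaces of every dimension.

## 1. Introduction

### Setting

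Let $1\le m<n$, let $\Omega\subset\mathbb R^n$ be open, and let $G$ be the Grassmannian of $m$-planes. An *integrand* is a positive function $F\in C^2(\Omega\times G)$, extended to simple $m$-vectors by $F(x,\lambda w)=|\lambda|F(x,w)$. It is *autonomous* if it does not depend on $x$.

If $w$ is a unit $m$-vector spanning $T$, define the matrix $B(x,T)$ by $B(x,T):L=\frac{d}{dt}\big|_{0}F(x,e^{tL}w)$. A varifold is a Radon measure $V$ on $\Omega\times G$, and its first variation is
$$\delta_FV(X)=\int \operatorname{div}_FX\,dV,\qquad \operatorname{div}_FX=D_xF\cdot X+B:DX .$$
When $m=n-1$, we view $F$ as an even one-homogeneous function of the normal $\nu$. We call $F$ *convex* if it is convex in $\nu$.

Fix $h\ge0$ and a continuous family of norms $\|\cdot\|_x$, independent of $x$ if $F$ is autonomous. For convex $F$ in codimension one, use the norm dual to $F(x,\cdot)$. Put
$$Q_X(x,T)=\operatorname{div}_FX(x,T)-h\,\|X(x)\|_x\,F(x,T).$$
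A sequence of varifolds $V_k$ is *$h$-controlled* if, for every compact $K\subset\Omega$,
$$\limsup_{k\to\infty}\ \sup\Big\{\int Q_X\,dV_k:\ X\in C^1_c(\Omega,\mathbb R^n),\ |X|\le \mathbf 1_K\Big\}<\infty .$$
This is the hypothesis of [DDH, Theorem 3.4]. An *$h$-blow-up set* is a set of the form
$$Z=\{x\in\Omega:\ \limsup_k\|V_k\|(B_r(x))=\infty\text{ for all }r>0\}$$
for such a sequence. It is relatively closed, and the masses are bounded on compact subsets of $\Omega\setminus Z$. The support of a stationary varifold $V$ is a $0$-blow-up set: take $V_k=kV$.

### Previous results

For the area integrand, White [W] proved that $h$-blow-up sets are *$(m,h)$-sets*: they have mean curvature at most $h$ in the viscosity sense.

De Philippis, De Rosa and Hirsch [DDH, Theorem 3.4] extended this to elliptic integrands in codimension one. There the condition says that
$$\mathcal Mf(p):=\operatorname{div}\big(D_\nu F(x,Df(x))\big)\big|_{x=p}\le h \tag{1}$$
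whenever $f\in C^2$, $Df(p)\ne0$, and $f|_Z$ has a local maximum at $p$. Their proof uses uniform ellipticity, and they remark that its key construction seems possible only in codimension one. They deduce boundary curvature estimates for stable embedded two-dimensional surfaces [DDH, Theorem 4.1].

To my knowledge these remain the best results on both questions for general integrands. The closest other results are the following.

- The anisotropic Michael–Simon inequality [FT, DGPR] gives lower mass bounds.
- The interior regularity theorems [A86, DFT] assume a mass ratio close to one.
- Boundary regularity is known for area [A75], for anisotropic minimizers [H], and for Lipschitz graphs [DR].
- Curvature estimates for stable hypersurfaces and integrands close to area, including a boundary version, appear in [X].

### New results

**Theorem A.** *In every dimension and codimension, each $h$-blow-up set $Z$ satisfies:*

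$(*)$ *If $X\in C^1_c(\Omega,\mathbb R^n)$ and $Q_X\ge0$ on $U\times G$ for some neighbourhood $U$ of $Z$, then $\min_TQ_X(p,T)=0$ for every $p\in Z$.*

*Conversely, if $F$ is autonomous, every relatively closed set satisfying $(*)$ is an $h$-blow-up set.*

**Theorem B.**

(a) *If $m=n-1$ and $F$ is convex, then $(*)$ implies (1). No uniform ellipticity is needed. The converse fails, even for length in the plane.*

(b) *Let $F$ be autonomous. Suppose it is neither a convex integrand in codimension one nor the $m$-area of a scalar product. Then there is a nonempty open set of directions $\xi$ such that every smooth closed domain with normal $\xi$ at a point $p$ coincides, near $p$, with the support of a stationary varifold.*

(c) *Let $m\le n-2$ and $2\le r\le\infty$. For an open dense set of autonomous integrands in $C^r(G)$, a relatively closed set $Z\subset\Omega$ is a $0$-blow-up set if and only if it has no compact connected component.*

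By (a), Theorem A strictly strengthens the main theorem of [DDH]. By (b), blow-up sets of any other autonomous integrand can be touched by barriers of arbitrary curvature, so no analogue of (1) exists. By (c), a half-line can be a blow-up set for integrands arbitrarily close to area.

The varifolds constructed in Theorems A and B need not be rectifiable, as is allowed in [DDH, Theorem 3.4]. Example 4.5 shows that the maximum principle also fails in higher codimension for smooth stable submanifolds.

For the last theorem let $n=m+1\ge3$, $\alpha\in(0,1)$ and $\Lambda\ge1$. Let $\mathcal F_\Lambda$ be the class of integrands with
$$\|F\|_{C^{2,\alpha}(B_1\times \mathbb S^m)}\le\Lambda,\qquad F\ge\Lambda^{-1},\qquad D^2_\nu F\ge\Lambda^{-1}\text{ on }\nu^\perp\qquad(|\nu|=1).$$

**Theorem C.** *Let $F\in\mathcal F_\Lambda$. Let $x\mapsto(y,s,t)\in\mathbb R^{m-1}\times\mathbb R\times\mathbb R$ be a diffeomorphism of $B_1$ onto its image, such that it and its inverse have $C^{2,\alpha}$ norm at most $\Lambda$. Assume that $\{t\ge0\}$ is strictly $F$-mean convex, in the sense that $\mathcal M(-t)\ge\Lambda^{-1}$ on $\{t=0\}$.*

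*Let $M\subset\{t\ge0\}$ be a $C^2$ hypersurface, properly immersed in $B_1$, with zero $F$-mean curvature. Assume that its boundary is mapped diffeomorphically onto $\Gamma=\{s=t=0\}$.*

*Then there are $r,C>0$, depending only on $m,\alpha,\Lambda$, such that for every $q\in\Gamma\cap B_{1/2}$ the hypersurface $M\cap B_r(q)$ is a single embedded graph and*
$$\sup_{M\cap B_r(q)}|A_M|\le C .$$

Such coordinates exist locally for every $C^{2,\alpha}$ hypersurface $\Gamma$ of the boundary of a strictly $F$-mean convex $C^{2,\alpha}$ domain. So Theorem C removes three hypotheses from [DDH, Theorem 4.1]: dimension two, stability and embeddedness. It assumes no bound on area or topology, and no closeness of $F$ to area.

## 2. Proof of Theorem A

**Necessity.** Let $X$ be as in $(*)$. The negative part of $Q_X$ is supported over a compact subset of $\Omega\setminus Z$, so $\int Q_X^-\,dV_k$ is bounded. The sequence is $h$-controlled, so $\int Q_X^+\,dV_k$ is bounded too. If $\min_TQ_X(p,T)>0$, the masses are therefore bounded near $p$, and $p\notin Z$.

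**Sufficiency.** We use duality; a minimax argument over varifolds is used for a different purpose in [JKL]. Let $Z\neq\emptyset$ satisfy $(*)$. Fix $p\in Z$, a compact $K\subset\Omega$ with $p\in\operatorname{int}K$, and $r,\varepsilon>0$. Set $S=\{x\in K:\operatorname{dist}(x,Z)\le r\}$.

*Claim.* There is a finite varifold $W$ on $S\times G$ with $\|W\|(B_r(p))\ge1$ and $\int Q_X\,dW\le\varepsilon\|X\|_\infty$ for all $C^1$ fields $X$ supported in $K$.

Choose $\varphi\in C_c(B_r(p)\cap \operatorname{int}K)$ with $0\le\varphi\le1=\varphi(p)$. Let $\mathcal X$ be the convex set of $C^1$ fields supported in $K$ with $\|X\|_\infty\le1/\varepsilon$. It suffices to find a probability measure $W$ on $S\times G$ with
$$\sup_{X\in\mathcal X}\int Q_X\,dW<\int\varphi\,dW.$$
Indeed, the left side is nonnegative, so we may then divide $W$ by $\int\varphi\,dW$.

Suppose there is no such measure. The function $\int(Q_X-\varphi)\,dW$ is concave in $X$. It is affine and continuous in $W$, which ranges over a compact convex set. The minimax theorem therefore gives $X_j\in\mathcal X$ with
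$$Q_{X_j}\ge\varphi-1/j\quad\text{on }S\times G.$$
Both $Q_{X_j}$ and $\varphi$ vanish outside $K$, so this holds over the whole $r$-neighbourhood of $Z$.

Fix a mollifier $\varrho$ of radius less than $r/2$ and less than $\operatorname{dist}(K,\partial\Omega)$. Since $F$ is autonomous, Jensen's inequality gives $Q_{X_j*\varrho}\ge\varphi*\varrho-1/j$ over the $r/2$-neighbourhood of $Z$. The $X_j$ are uniformly bounded, so a subsequence of $X_j*\varrho$ converges in $C^1$. The limit violates $(*)$, because $\varphi*\varrho(p)>0$. This proves the claim.

Now take a sequence $(p_i)$ dense in $Z$, and a compact exhaustion $K_k$ of $\Omega$ with $p_1,\dots,p_k\in\operatorname{int}K_k$. Let $W_{i,k}$ be given by the claim for $p=p_i$, $K=K_k$, $r=1/k$ and $\varepsilon=k^{-3}$. Then $V_k=k\sum_{i\le k}W_{i,k}$ is $h$-controlled. It is supported within $1/k$ of $Z$, and it has mass at least $k$ in each $B_{1/k}(p_i)$, $i\le k$. Hence its blow-up set is $Z$. ∎

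## 3. Proof of Theorem B(a)

In codimension one, $B=F\,\mathrm{Id}-\nu\otimes D_\nu F$. Suppressing $x$, define
$$E(\nu,\xi):=D_\nu F(\xi)\cdot B(\nu)\xi=F(\nu)F(\xi)-\big(D_\nu F(\xi)\cdot\nu\big)\big(D_\nu F(\nu)\cdot\xi\big).$$
Convexity gives
$$E(\nu,\xi)\ge F(\xi)\big(F(\nu)-|D_\nu F(\xi)\cdot\nu|\big)\ge0. \tag{2}$$
For $F\in\mathcal F_\Lambda$ and unit vectors, it follows that $E(\nu,\xi)\ge c\,(1-(\nu\cdot\xi)^2)$.

Suppose (1) fails at $p$. After subtracting $f(p)+|x-p|^4$ from $f$, the maximum is strict and equal to $0$. As in [SW, DDH], set $Y=D_\nu F(x,Df)$. Then $\|Y\|_x=1$ and $\operatorname{div}Y(p)>h$. Write $E(x,\nu)$ for $E(\nu,Df(x))$.

Suppose $E(p,\nu)=0$. By (2) we may choose the sign of $\nu$ so that $Y(p)\cdot\nu=F(p,\nu)$. The nonnegative function $(x,\zeta)\mapsto F(x,\zeta)-Y(x)\cdot\zeta$ then vanishes at $(p,\nu)$, and so does its derivative. Thus $D_\nu F=Y$ and $D_xF=DY^*\nu$ at $(p,\nu)$. This gives $\operatorname{div}_FY=F\operatorname{div}Y$ there, so $Q_Y(p,\nu)>0$.

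By compactness there are $\lambda,r,c>0$ such that
$$Q_Y+\lambda E\ge c\quad\text{on }\overline{B_r(p)}\times G.\tag{3}$$
Shrinking $r$, choose $\delta>0$ with $f<-\delta$ on $Z\cap \overline{B_r(p)}\setminus B_{r/2}(p)$. Let $\chi\in C_c^\infty(B_r(p))$ equal $1$ on $B_{r/2}(p)$, and put $X=\chi\,(f+\delta)_+^\beta\,Y$. Near each point of $Z$, either $X$ vanishes identically or
$$Q_X=(f+\delta)_+^{\beta-1}\big[(f+\delta)Q_Y+\beta E\big]\ge c\,(f+\delta)_+^\beta ,$$
provided $\beta$ is large. This contradicts $(*)$ at $p$.

**Remark 3.1.** Suppose instead that each $V_k$ is controlled with respect to a convex integrand $F_k$, and that $F_k\to F$ in $C^2_{\rm loc}$. Then the blow-up set still satisfies (1) for $F$. Indeed, for large $k$, (2) and (3) hold uniformly for $F_k$ and $Y_k=D_\nu F_k(x,Df)$. So the necessity argument of Section 2 applies to the fields $\chi(f+\delta)_+^\beta Y_k$.

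**The converse fails.** Let $F$ be length in $\mathbb R^2$, let $h=0$, and let $J$ be the rotation by $\pi/2$. Consider the pinwheel
$$Z=\bigcup_{j=0}^3J^j\{(t,1):t\ge-1\}.$$
Every point of $Z$ is interior to a segment contained in $Z$, so (1) holds.

Use coordinates $(t,1+s)$ near the first ray, and treat the other rays symmetrically. The field $Jx+x/10$ has tangential component $-1+t/10$ on this ray. So there is a smooth compactly supported field such that:

- it equals $Jx+x/10$ on $B_3$;
- its tangential component $a(t)$ on the ray has $a'>0$ for $t<6$, and $a=0$ for $t\ge6$;
- it equals $a(t)e_1$ near the ray for $t\ge4$.

Near the ray add $\lambda\psi(t)^2s\,e_2$, where $\psi$ is smooth, supported in $[3/2,5]$, and positive on $[2,4]$. Call the result $X$.

For large $\lambda$, the symmetric part of $DX$ is positive definite on the ray for $t\le4$. For $t\ge4$ it equals
$$\begin{pmatrix}a'&\lambda\psi\psi's\\ \lambda\psi\psi's&\lambda\psi^2\end{pmatrix},$$
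which is positive semidefinite for small $|s|$. Since $Q_X(x,\mathbb R\tau)=\tau\cdot DX\,\tau$ for unit $\tau$, condition $(*)$ fails. ∎

## 4. Proof of Theorem B(b) and (c)

In this section $F$ is autonomous. The definition of $B$ gives $B(T)\zeta=0$ for $\zeta\perp T$, and $B(T)^*v=F(T)v$ for $v\in T$. So $\Pi_T:=B(T)^*/F(T)$ is a projection onto $T$, and
$$\tfrac{d}{dt}\big|_0\log F(e^{tL}w)=\operatorname{tr}(\Pi_TL).\tag{4}$$

Let $\mathcal K$ be the convex cone generated by the matrices $B(T)$. Call $\xi\ne0$ *flexible* if $\mathcal K\xi=\mathbb R^n$. By separation, this is equivalent to
$$\min_{|v|=1}\max_{T\in G}\ \Pi_Tv\cdot\xi>0 .$$
The condition is open in $\xi$ and in $F\in C^1(G)$.

**Lemma 4.1.** *Let $U,O\subset\mathbb R^n$ be open and $u\in C^\infty(U)$. Suppose the closure $C$ of $\{u\ge0\}\cap O$ is a compact subset of $U$, and that $Du$ is flexible at every point of $C$. Then $C\cap O$ is the support of a finite stationary varifold in $O$.*

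*Proof.* Let $\mathcal E=\operatorname{span}\mathcal K$, and let $\mathcal K^\circ$ be the interior of $\mathcal K$ in $\mathcal E$. Define $\mathcal L(\xi):\mathcal E\to\mathbb R^n$ by $\mathcal L(\xi)A=A\xi$.

If $\xi$ is flexible, then $\mathcal L(\xi)$ is onto and its kernel meets $\mathcal K^\circ$. For the latter, take $A_1\in\mathcal K^\circ$ and add $A_2\in\mathcal K$ with $A_2\xi=-A_1\xi$. Projecting onto nearby kernels and using a partition of unity, we obtain a smooth map $\xi\mapsto A(\xi)\in\mathcal K^\circ\cap\ker\mathcal L(\xi)$ on the flexible vectors.

Following the construction of potentials in [R], put
$$q=\det(\mathcal L\mathcal L^*),\qquad P=q\,\mathrm{Id}_{\mathcal E}-\mathcal L^*\operatorname{adj}(\mathcal L\mathcal L^*)\mathcal L .$$
These are homogeneous polynomials in $\xi$ of degree $d=2n$, and $\mathcal LP\equiv0$. For flexible $\xi$ we have $q(\xi)>0$ and $P(\xi)A(\xi)=q(\xi)A(\xi)$.

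For a large integer $\beta$, define near $C\cap O$
$$\sigma=\frac{\beta!}{(\beta+d)!}\,P(D)\Big[u_+^{\beta+d}\,\frac{A(Du)}{q(Du)}\Big],$$
and extend $\sigma$ by zero to $O$. This is an $\mathcal E$-valued $C^1$ field, and $\operatorname{div}\sigma=\mathcal L(D)\sigma=0$. The Leibniz rule gives
$$\sigma=u_+^\beta\big(A(Du)+O(1/\beta)\big)$$
uniformly on $C\cap O$. So for large $\beta$ we have $\sigma\in\mathcal K^\circ$ wherever $u>0$.

By measurable selection, $\sigma(x)=\int B(T)\,d\mu_x(T)$ with measures $\mu_x\ge0$. Since $\operatorname{tr}B(T)=mF(T)$, the mass of $\mu_x$ is comparable to $\operatorname{tr}\sigma(x)$. The varifold $V=dx\otimes\mu_x$ therefore has finite mass and the required support. Finally, $\delta_FV(X)=\int\sigma:DX\,dx=0$. ∎

**Lemma 4.2.** *If $\xi\neq0$ is not flexible, there is a vector $v$ such that*
$$v\cdot\xi=1,\qquad \Pi_Tv\cdot\xi\ge0\ \text{ for all }T,\qquad \Pi_Tv=0\ \text{ for all }T\subset\xi^\perp .$$

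*Proof.* There is $v\ne0$ with the second property. Let $T\subset\xi^\perp$ and $\tau=\Pi_Tv$, and set $T_s=\{x+s(x\cdot\tau)\xi:x\in T\}$. Then
$$0\le\Pi_{T_s}v\cdot\xi=s|\xi|^2(|\tau|^2+o(1))$$
for both signs of $s$. Hence $\tau=0$.

If $v\in\xi^\perp$, choosing $T$ with $v\in T\subset\xi^\perp$ would give $v=0$. So $v\cdot\xi\neq0$. Choosing any $T\ni v$ shows that $v\cdot\xi>0$, and we normalize. ∎

The next statement is of Blaschke–Kakutani type. Together with Lemma 4.1, applied to a defining function of the domain, it proves Theorem B(b).

**Proposition 4.3.** *Suppose no direction is flexible. If $m=n-1$, then $F$ is convex. If $m\le n-2$, then $F$ is the area integrand of a scalar product.*

*Proof.* Let $m=n-1$, and take $\xi,v$ as in Lemma 4.2. By (4), $t\mapsto F(e^{t\,v\otimes\xi}w)$ is nondecreasing. Letting $t\to-\infty$ gives $F(\pi w)\le F(w)$, where $\pi$ is the projection onto $\xi^\perp$ along $v$. In terms of normals this reads $|\nu\cdot v|F(\xi)\le F(\nu)$, with equality at $\nu=\xi$. So $F$ has a supporting linear function at every $\xi$, and is convex.

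Now let $m\le n-2$. For a subspace $W$ of dimension at least $m$, put $N(W)=\bigcap_{T\subset W}\ker\Pi_T$. Then $N(W)\cap W=0$. By Lemma 4.2, $\phi([\xi])=N(\xi^\perp)$ defines a self-map of $\mathbb{RP}^{n-1}$, and $\phi(a)$ is never orthogonal to $a$. The graph of $\phi$ is closed, so $\phi$ is continuous.

If $\Xi$ is a two-dimensional subspace, then $\phi$ maps $\mathbb P(\Xi)$ into $\mathbb P(N(\Xi^\perp))$, and $\dim N(\Xi^\perp)\le2$. So $\phi$ maps projective lines into projective lines.

*The map $\phi$ is injective.* Suppose $\phi(a)=\phi(b)$ with $a\ne b$, and work in a projective plane containing $a$ and $b$. Choose $c$ in this plane, off the line $ab$ and orthogonal to $\phi(a)$. Then $\phi(c)\ne\phi(a)$. The lines $ac$ and $bc$ are both mapped into the line $\ell$ through $\phi(a)$ and $\phi(c)$.

Choose $o$ in the plane orthogonal to $\ell$. Then $\phi(o')\notin\ell$ for all $o'$ near $o$; in particular $o\notin ac\cup bc$. If distinct points $x\in ac$ and $x'\in bc$ are collinear with such an $o'$, then $\phi(x)=\phi(x')$, since otherwise $\phi(o')\in\ell$.

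Given $x'\in bc\setminus\{c\}$, fix $x=ox'\cap ac$ and move $x'$ slightly. This shows that $\phi$ is locally constant on the connected set $bc\setminus\{c\}$. By continuity $\phi(c)=\phi(b)$, a contradiction.

By invariance of domain, $\phi$ is bijective and maps lines onto lines. By the fundamental theorem of projective geometry, it is induced by an invertible matrix $H$. Since $H\xi\cdot\xi\ne0$ for $\xi\ne0$, we may assume this quantity is positive. Then $\ker\Pi_T=H(T^\perp)$. Equivalently, with $g(x,y)=H^{-1}x\cdot y$,
$$\ker\Pi_T=\{x: g(x,y)=0\text{ for all }y\in T\}.$$

*The form $g$ is symmetric.* This last step is also contained in [JKL]. Identity (4) is independent of linear coordinates. So we may assume $g(x,y)=(x+Sx)\cdot y$ with $S$ skew.

Suppose $S\ne0$. Choose an invariant two-plane $\Xi$ on which $S=\kappa J$, where $\kappa\ne0$ and $J$ is the rotation by $\pi/2$. Extend $J$ by zero on $\Xi^\perp$. Let $T=\mathbb Re\oplus T'$, where $e\in\Xi$ is a unit vector and $T'\subset\Xi^\perp$ has dimension $m-1$. Then $\Pi_TJe=-\kappa e$, so $\operatorname{tr}(\Pi_TJ)=-\kappa$ for every $e$. By (4), the periodic function $\log F(e^{tJ}w)$ has constant nonzero derivative, which is absurd.

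So $S=0$ and every $\Pi_T$ is orthogonal. By (4), $F$ is invariant under rotations, and hence is a constant multiple of area. ∎

**Proposition 4.4.** *If $m\le n-2$, then for an open dense set of $F\in C^r(G)$ every direction is flexible.*

*Proof.* Openness follows from compactness of the sphere. For density, let $\mathcal G$ be a finite-dimensional space of smooth functions on $G$ whose differentials can be prescribed at any $2n$ distinct points. Polynomials of degree at most $4n$ in the entries of the orthogonal projection onto $T$ will do.

For $g\in\mathcal G$, let $\Pi^g_T$ be the projection associated with $e^gF$. Let $P_{T^\perp}$ denote orthogonal projection onto $T^\perp$. By (4),
$$\Pi_T^gv\cdot\zeta=\Pi_Tv\cdot\zeta+dg_T(P_{T^\perp}v\otimes\zeta)\qquad(\zeta\in T).$$
So if $v\notin T$, the vector $\Pi_T^gv$ takes every value in $T$ as $dg_T$ varies.

Since $m\le n-2$, we can choose, locally in $\xi\in\mathbb S^{n-1}$, distinct planes $T_1(\xi),\dots,T_{2n}(\xi)\subset\xi^\perp$ depending smoothly on $\xi$. By the implicit function theorem,
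$$\{(g,\xi,v):\ v\cdot\xi=1,\ \Pi^g_{T_i(\xi)}v=0\text{ for all }i\}$$
is a $C^1$ manifold of dimension $\dim\mathcal G+2(n-1)-2nm<\dim\mathcal G$. Its projection to $\mathcal G$ has measure zero.

Cover the sphere by finitely many such patches. By Lemma 4.2, for almost every $g$ all directions are flexible for $e^gF$. ∎

**Proof of Theorem B(c).** A compact component of $Z$ lies in a compact, relatively open subset $Z_0$ of $Z$. Take $X(x)=x$ near $Z_0$ and $X=0$ near $Z\setminus Z_0$. Then $Q_X=mF>0$ on $Z_0$, so $(*)$ fails.

Conversely, suppose all directions are flexible and $Z$ has no compact component. Let $O\Subset\Omega$ be open, $p\in Z\cap O$ and $r>0$. The component of $p$ in $Z$ leaves $\overline O$. So the $r$-neighbourhood of $Z$ contains a smooth embedded arc from $p$ to a point outside $\overline O$.

Take tubular coordinates $(t,y)\in(-\delta,1+\delta)\times B^{n-1}_\delta$ around this arc, with $p=(0,0)$. Choose $\delta$ so small that the tube stays in the $r$-neighbourhood of $Z$ and its part $t\ge1-\delta$ misses $\overline O$. Lemma 4.1 applies to $u=\delta^2t/4-|y|^2$. It gives a stationary varifold in $O$ whose support contains $p$ and lies within $r$ of $Z$.

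Let $(p_i)$ be dense in $Z$, and let $O_k\ni p_1,\dots,p_k$ exhaust $\Omega$. Take these varifolds for $O_k$, $r=1/k$ and $p_1,\dots,p_k$. Let $V_k$ be a sum of large multiples of them, with $\|V_k\|(B_{1/k}(p_i))\ge k$ for $i\le k$. Then $V_k$ is stationary in $O_k$, and the blow-up set is $Z$. ∎

**Example 4.5 (smooth stable submanifolds).** Let $m\ge2$ and $n\ge m+2$. There is an integrand, smoothly close to area, whose Lagrangian for graphs of small slope is
$$\sqrt{\det(I+Du^*Du)}+\varepsilon(\partial_1u^1\partial_1u^2-\partial_2u^1\partial_2u^2).$$
Its linearized system at $0$ is strongly elliptic. It is solved by
$$u^1=-|y|^2,\qquad u^2=\tfrac m{2\varepsilon}(y_1^2-y_2^2),\qquad u^j=0\quad(j>2).$$
For small $\tau>0$, the implicit function theorem for the Dirichlet problem gives a stationary graph $\Sigma$ of a map $\tau u+o(\tau)$ in $C^{2,\alpha}(\overline{B^m_1})$. It is stable, since the Lagrangian is convex near $0$.

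The first component has a nondegenerate interior maximum. So near the corresponding point $p$, the graph $\Sigma$ lies in a ball having $p$ on its boundary. By scaling, this ball can be made arbitrarily small. Finally, $\Sigma$ is the blow-up set of the unions of $k$ disjoint vertical translates converging to $\Sigma$.

## 5. Three interior lemmas

From now on $n=m+1$ and all integrands lie in $\mathcal F_\Lambda$. Hypersurfaces are properly immersed and stationary, and areas are counted with multiplicity. In this section they have no boundary. They satisfy
$$D^2_\nu F:A+\textstyle\sum_i\partial_{x_i}\partial_{\nu_i}F=0.\tag{5}$$

The lemmas follow ideas of Allard [A86] and the sliding paraboloid method of [Sa]. We include proofs because our integrands vary and depend on $x$.

**Lemma 5.1.** *If $x\in M$, $r\le1$, and $M$ has no boundary in $B_{2r}(x)$, then $\mathcal H^m(M\cap B_{2r}(x))\ge cr^m$.*

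*Proof.* Each point of $B_r(x)$ has the form $p+\tau\nu(p)$, where $p\in M\cap B_{2r}(x)$ is a nearest point and $|\tau|<r$. At such a point $I+\tau A\ge0$. By (5), $D^2_\nu F:(I+\tau A)\le C$, so $\det(I+\tau A)\le C$. The area formula gives $|B_r|\le Cr\,\mathcal H^m(M\cap B_{2r}(x))$. ∎

In the rest of this section write $x=(y,t)\in\mathbb R^m\times\mathbb R$ and $\nu=(\nu',\nu_n)$. Put $\kappa(F)=\sup(|D_xF|+|D_xD_\nu F|)$.

Suppose $|t|\le\varepsilon$ on $M$. Test stationarity with $\chi^2t\,v(x)$, where $\chi$ is a cutoff and $v(x)=D_\nu F(x,e_n)$. We have $E(\nu,e_n)\ge c|\nu'|^2$. Also $|B(x,\nu)^*v(x)|\le C|\nu'|$, because this vector vanishes at $\nu=\pm e_n$. Young's inequality then gives
$$\int_M\chi^2|\nu'|^2\le C_\chi\big(\varepsilon^2+\varepsilon\kappa(F)\big)\,\mathcal H^m(M\cap\operatorname{spt}\chi).\tag{6}$$

**Lemma 5.2.** *Let $D$ be an $m$-ball. Let $M_k$ be $F_k$-stationary in $D\times(-r,r)$, with bounded areas and $\sup_{M_k}|t|\to0$. Suppose $F_k\to F$ in $C^2$, with $F$ autonomous. Let $N_k(y)$ be the number of points of $M_k$ over $y$. Then, along a subsequence, there is an integer $a\ge0$ such that $M_k\to a[D]$ as varifolds and $N_k\to a$ in measure.*

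*Proof.* By (6), $\int|\nu'|^2\to0$ locally. Test stationarity with $\varphi(y)e$, where $e$ is horizontal. Since $e\cdot B(\pm e_n)D\varphi=F(e_n)\partial_e\varphi$, the area formula gives
$$DN_k=\operatorname{div}\sigma_k+g_k,$$
where $\sigma_k$ and $g_k$ are measures whose total variations tend to zero locally. So along a subsequence $N_k$ converges weakly to a constant $a$, and $M_k\to a[D]$.

Mollify this identity at a scale so small that $N_k$ changes by $o(1)$ in $L^1_{\rm loc}$. For a cutoff $\chi$ we get
$$\chi N_k=\Delta^{-1}\operatorname{div}\operatorname{div}(\chi\sigma_k)+\Delta^{-1}\operatorname{div}h_k ,$$
with $h_k$ bounded in $L^1$ and supported in $\operatorname{spt}\chi$.

The first term tends to zero in distributions. It also tends to zero in measure, by the Calderón–Zygmund weak $(1,1)$ estimate. The second term is precompact in $L^1_{\rm loc}$, so it converges to $\chi a$. Hence $N_k\to a$ in measure, and $a$ is an integer. ∎

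Say that $(M,F)$ is *$(\varepsilon,\delta)$-flat* if:

- $0\in M$, and $M\cap B_1$ lies within $\varepsilon$ of a hyperplane through $0$;
- $\mathcal H^m(M\cap B_1)\le\frac32\omega_m$;
- $\kappa(F)\le\delta\varepsilon$.

**Lemma 5.3.** *There are $\eta,\delta\in(0,\frac14]$, depending only on $m,\alpha,\Lambda$, with the following property. If $(M,F)$ is $(\varepsilon,\delta)$-flat and $0<\varepsilon\le\delta$, then $(\eta^{-1}M,F(\eta\,\cdot,\cdot))$ is $(\varepsilon/2,\delta)$-flat. Consequently, for every $r\le1$, the set $M\cap B_r$ lies within $\varepsilon r/\eta$ of a hyperplane.*

*Proof.* Suppose the first claim fails along $(\varepsilon_k,\delta_k)$-flat pairs with $\varepsilon_k\le\delta_k\to0$; the constant $\eta$ is fixed at the end. We may assume that the hyperplane is $\{t=0\}$ and that $F_k\to F$ in $C^2$.

By Lemmas 5.1 and 5.2 and the area bound, $M_k$ converges to the hyperplane with multiplicity one. So the area condition at scale $\eta$ holds for large $k$. The condition on $\kappa$ holds by scaling. It remains to estimate the height.

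*A limit function.* Work over $D=B^m_{3/4}$. Call a point of $M_k$ *good* if it is the only point over its projection and $\nu_n\ne0$ there. Since $N_k\to1$ in measure and the total area tends to $|D|$, the remaining points have area $o(1)$.

Modulo $2$, $M_k$ bounds a set $U_k$ of finite perimeter. We choose $U_k$ to contain the region below the slab $|t|\le\varepsilon_k$; it then misses the region above. Put
$$u_k(y)=-1+\big|\{\tau\in[-1,1]:(y,\varepsilon_k\tau)\in U_k\}\big|.$$
At almost every good point, $u_k=t/\varepsilon_k$ and the outer normal $\nu$ of $U_k$ points upward. For $\Phi\in C_c^1(D,\mathbb R^m)$,
$$\int_Du_k\operatorname{div}\Phi=\varepsilon_k^{-1}\int_{\partial^*U_k}\Phi\cdot\nu'.\tag{7}$$
By (6), $u_k$ is bounded in $BV$. So along a subsequence $u_k\to u$ in $L^1$, with $|u|\le1$. It follows that $g_k:=t/\varepsilon_k-u(y)$ tends to zero in measure on $M_k$.

*The equation for $u$.* Put $v_k=D_\nu F_k(0,e_n)$ and $a_k=D^2_\nu F_k(0,e_n)$. For $\nu_n>0$ and bounded horizontal $\zeta$,
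$$v_k\cdot B_k(0,\nu)\zeta=-F_k(0,e_n)\,a_k\nu'\cdot\zeta+O(|\nu'|^{1+\alpha}).$$
The left side is $O(|\nu'|)$ for every $\nu$.

Test stationarity with $\varphi(y)v_k/\varepsilon_k$, and use (7) with $\Phi=a_kD\varphi$. The $x$-dependence contributes $O(\delta_k)$. By (6) and Hölder's inequality, the remainder term and the points that are not good contribute $o(1)$. Hence $D^2F(e_n):D^2u=0$ in distributions. So $u$ is smooth, with $|Du|+|D^2u|\le C_0(m,\Lambda)$ on $B^m_{1/2}$.

*Uniform convergence.* Suppose $g_k\ge\gamma>0$ at points over $y_k$, with $|y_k|\le1/4$. Fix $\sigma\in(0,1/8]$ with $200\sigma^2\le\gamma/2$. For each $y_0\in B^m_\sigma(y_k)$, maximize $g_k-200|y-y_0|^2$ on $M_k\cap\{|y|\le1/2\}$. Since $|g_k|\le2$, the maximum is interior, and $g_k\ge\gamma/2$ at the contact point.

Near that point the sheet is a graph $t=\varepsilon_kw(y)$. At the contact point,
$$Dw=Du+400(y-y_0),\qquad D^2w\le C.$$
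Equation (5) improves the second bound to $|D^2w|\le C$. So the map $y\mapsto y_0=y-(Dw-Du)/400$ has bounded Jacobian on the contact set. By the area formula, this set has area at least $c\sigma^m$. That contradicts $g_k\to0$ in measure.

The same argument applies to $-g_k$. So $g_k\to0$ uniformly over $B^m_{1/4}$, and $u(0)=0$. Thus $M_k\cap B_\eta$ lies within $\varepsilon_k(C_0\eta^2+o(1))$ of the hyperplane $t=\varepsilon_kDu(0)\cdot y$. If $C_0\eta\le1/4$, this is a contradiction. The last assertion of the lemma follows by iteration. ∎

## 6. Proof of Theorem C

We show that every limit of rescalings at the boundary is a half-hyperplane of multiplicity one. Steps 1 and 2 follow [DDH, Proposition 4.3]. Steps 3–5 take the place of the monotonicity formula.

### Step 1. A wedge

Work in the coordinates $(y,s,t)$ of Theorem C, near $q\in\Gamma\cap B_{3/4}$. Fix a small $s_0>0$. For $y_1$ near $y(q)$, put
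$$w=1-s_0^{-2}\big(|y-y_1|^2+(s\mp s_0)^2\big).$$
By strict mean convexity, $f=\varepsilon w-t$ satisfies $\mathcal Mf>0$ on $\{w\ge0,\ 0\le t\le2\varepsilon\}$ for some small $\varepsilon=\varepsilon(m,\alpha,\Lambda)$.

A positive maximum of $f$ on $M$ in this region would be a local maximum away from $\Gamma$. This contradicts (1) with $h=0$. So $t\ge\varepsilon w$ on $M$. Taking $y_1=y$ gives
$$t\ge \varepsilon|s|/s_0\quad\text{on }M,\text{ in a uniform neighbourhood of }q.\tag{8}$$

### Step 2. Limits and their masses

Now use Euclidean coordinates $x=(y,z)\in\mathbb R^{m-1}\times\mathbb R^2$, with $z=\rho(\cos\theta,\sin\theta)$. Let $L=\{z=0\}$. Let $H_\theta$ be the closed half-hyperplane at angle $\theta$, and let $e_\rho,e_\theta$ be the polar frame.

A *boundary sequence* is obtained from a sequence of configurations as in Theorem C, with fixed $m,\alpha,\Lambda$. We dilate by factors tending to infinity about points $q_k\in\Gamma_k$ with $\limsup|q_k|\le1/2$. We then rotate, so that $\Gamma_k\to L$ and the domains tend to $\{z_1\ge0\}$. We keep the names $M_k,F_k,\Gamma_k$ for the rescaled objects.

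Along a subsequence, $F_k$ converges in $C^2_{\rm loc}$ to an autonomous $F$, and $M_k$ converges locally as a set to a closed set $S$. By (8), $S\subset\{z_1\ge c|z_2|\}$. If $\mathbf n_k$ is the inner conormal of $M_k$, then
$$\delta_{F_k}M_k(X)=-\int_{\Gamma_k}X\cdot B_k\mathbf n_k .\tag{9}$$
So the sequence is $0$-controlled. By Remark 3.1, its blow-up set $Z\subset S$ satisfies (1) with $h=0$.

We claim that $Z=\emptyset$. Suppose $p\in Z$, and translate so that $y(p)=0$. Choose $R$ with $cR/2>z_1(p)$, and put
$$f=-z_1+\frac{c}{2R}z_2^2-\varepsilon|y|^2 .$$
On $Z\cap\{|z_2|\le R\}$, the function $f$ attains its maximum at a point with $|z_2|<R$ and $\varepsilon|y|^2\le z_1(p)$. As $\varepsilon\to0$, the gradients at these points stay in a compact set of vectors not parallel to the $z_2$-axis. Hence $\mathcal Mf\ge c'-C\varepsilon>0$ there, a contradiction.

So the areas are locally bounded, and along a subsequence $M_k$ converges to a varifold $V$. Call $(S,V)$ a *limit pair*. The varifold $V$ is stationary off $L$. By Lemma 5.1,
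$$\|V\|(B_r(x))\ge cr^m\qquad(x\in S,\ 0<r<\rho(x)).\tag{10}$$
In particular $S\setminus L=\operatorname{spt}\|V\|\setminus L$, and this set satisfies (1) with $h=0$.

Dilates of limit pairs, and their translates along $L$, are limit pairs. Moreover,
$$\|V\|(B_r(q))\le Cr^m\qquad(q\in L,\ r>0).\tag{11}$$
Otherwise a diagonal argument would give a boundary sequence with unbounded area in $B_1$. In particular $\|V\|(L)=0$. Another diagonal argument shows that the limit pairs with a given $F$ form a sequentially compact class.

Finally, $M_k$ has boundary $\Gamma_k$ modulo $2$. So for large $k$, a transversal loop linking $L$ once meets $M_k$ an odd number of times. In particular $S\setminus L\ne\emptyset$.

### Step 3. If $\nu=\pm e_\theta$ holds $V$-almost everywhere, then $V=[H_\theta]$ for some $\theta$

Let $\varphi$ be supported off $L$, and let $\tau$ be either $e_\rho$ or a constant vector in $L$. Since $B(e_\theta)e_\theta=0$, testing with $\varphi\tau$ gives
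$$\int F(e_\theta)\,\partial_\tau\varphi\,d\|V\|=0.$$
Hence $\|V\|=dy\,d\rho\,d\lambda(\theta)$ for a finite measure $\lambda$. By (10), every point of $\operatorname{spt}\lambda$ is an atom of mass at least some fixed $c>0$. So $V=\sum a_i[H_{\theta_i}]$ is a finite sum.

By Lemma 5.2, each $a_i$ is an integer. It is the limit in measure of the number of points of $M_k$ on short segments normal to $H_{\theta_i}$. Choose one such segment for each $i$, and join the segments outside $S$ into a loop linking $L$ once. This shows that $\sum a_i$ is odd.

List the angles with multiplicity as $\theta_1\le\dots\le\theta_{2j+1}$. The wedge condition gives $\theta_{2j+1}-\theta_1<\pi$. Let $\phi=\theta_{j+1}$ be the middle angle, and put
$$e=e_\rho(\phi),\qquad \ell(\theta)=e\cdot B(e_\theta)e_\rho\quad(\theta\in\mathbb R).$$
Differentiating $B(e_\theta)e_\rho=F(e_\theta)e_\rho-(DF(e_\theta)\cdot e_\rho)e_\theta$ gives
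$$\ell'(\theta)=D^2F(e_\theta)[e_\rho,e_\rho]\,\sin(\phi-\theta).$$
Also $\ell(\theta+\pi)=-\ell(\theta)$. So $\ell$ attains its maximum at $\phi$ and is strictly increasing on $[\phi-\pi,\phi]$.

Apply (9) to $X=\chi e$ with $\chi\ge0$. At each point of $\Gamma_k\cap\operatorname{spt}\chi$, the pair $(\mathbf n_k,\nu)$ is within $o(1)$ of $(e_\rho,\pm e_\theta)$ for some $\theta$. In the limit,
$$\sum_i\ell(\theta_i)\int_L\chi=-\delta_FV(\chi e)\le\ell(\phi)\int_L\chi .\tag{12}$$

On the other hand, let $i\le j$ and $i'\ge j+2$. Then $\phi-\pi\le\theta_{i'}-\pi<\theta_i\le\phi$, so
$$\ell(\theta_i)+\ell(\theta_{i'})=\ell(\theta_i)-\ell(\theta_{i'}-\pi)>0.$$
If $j\ge1$, pairing the angles gives $\sum_i\ell(\theta_i)>\ell(\phi)$, which contradicts (12). So $j=0$. This pairing is the one behind inequalities for odd sums of unit vectors in a normed plane; compare [Sw].

### Step 4. A blow-down contains both extreme half-hyperplanes

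This step adapts a barrier argument of Hardt [H]; see also [DDL].

Let $(S,V)$ be any limit pair. Let $\theta_-$ and $\theta_+$ be the infimum and supremum of $\theta$ on $S\setminus L$. Let $(S',V')$ be a limit pair obtained from $S_j=S/R_j$, with $R_j\to\infty$. We claim that $H_{\theta_\pm}\subset S'$.

Fix one of these two half-hyperplanes. Choose orthonormal coordinates $(y,s,t)$ in which it is $\{s\ge0,\ t=0\}$ and $S\subset\{t\ge0\}$. This is possible because $\theta_+-\theta_-<\pi$.

Suppose $(y_0,s_0,0)\notin S'$, with $s_0>0$. Then a fixed ball around this point misses $S_j$ for large $j$. For small $y_1$, define
$$d(y,s)=s_0^{-1}\big|\big(y-y_1-sy_0/s_0,\ s-s_0\big)\big|,\qquad w=d^{-\beta}-1 .$$
The ellipsoid $\{d<1\}$ lies in $\{s>0\}$ and has centre $(y_0+y_1,s_0)$.

Fix a small $\delta>0$ and require $|y_1|\le\delta$. Choose $\beta$ large, and then $\varepsilon$ small, so that:

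- $f=\varepsilon w-t$ satisfies $\mathcal Mf>0$ on $\{\delta\le d\le1\}$;
- the set $\{d=\delta,\ 0\le t\le\varepsilon w\}$ lies in the ball missing $S_j$.

Then $f\le0$ at the points of $S_j$ with $d=\delta$ or $d=1$. By (1), $f\le0$ on $S_j\cap\{\delta\le d\le1\}$.

Given a point of $S_j$ with $|y|$ and $s>0$ small, choose $y_1=y-sy_0/s_0$. Then $d=1-s/s_0$, so $t\ge\varepsilon\beta s/s_0$. This inequality is scale invariant, and it holds in a neighbourhood of $0$ independent of $j$. Since $R_j\to\infty$, it holds on all of $S\cap\{s>0\}$. That contradicts the definition of $\theta_\pm$, and proves the claim.

### Step 5. Every limit pair is a half-hyperplane of multiplicity one

Keep the notation of Step 4. On $\{z_1>0\}$ define the bounded vector field
$$Y=\int_0^\theta DF(e_\vartheta)\,d\vartheta .$$
Since $D\theta=e_\theta/\rho$, we have
$$B(\nu):DY=\frac{E(\nu,e_\theta)}{\rho}\ge0 .$$

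Test the stationarity of $V'$ with $\chi\,\psi(\rho/\delta)\,Y$. Here $\chi\ge0$ is supported in $B_4$ and equals $1$ on $B_3$. The function $\psi\ge0$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.

By (11) and a covering, $\|V'\|(B_4\cap\{\rho<2\delta\})\le C\delta$. So the cutoff errors stay bounded as $\delta\to0$, and
$$\int_{B_3}\frac{E(\nu,e_\theta)}{\rho}\,dV'<\infty .$$
For fixed $j$, Fubini's theorem now gives
$$\int_{L\cap B_1}\Big(\delta^{-m}\int_{B_{j\delta}(q)}E\,dV'\Big)\,d\mathcal H^{m-1}(q)\le Cj^m\int_{B_3\cap\{\rho<j\delta\}}\frac E\rho\,dV'\longrightarrow0\quad(\delta\to0).$$
So there are $q_j\in L$ and $\delta_j>0$ with $\delta_j^{-m}\int_{B_{j\delta_j}(q_j)}E\,dV'\le1/j$.

Rescale $(S',V')$ by $x\mapsto(x-q_j)/\delta_j$, and pass to a limit pair $(S'',V'')$. Then $E(\nu,e_\theta)=0$, that is $\nu=\pm e_\theta$, holds $V''$-almost everywhere. By Step 3, $S''$ is a single half-hyperplane.

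These rescalings preserve $H_{\theta_\pm}$. So by Step 4, $S''$ contains both of them. Hence $\theta_-=\theta_+$, and the original set $S$ lies in one half-hyperplane. By Lemma 5.2, $\nu=\pm e_\theta$ holds $V$-almost everywhere. Step 3 then gives $V=[H_{\theta_+}]$ and $S=H_{\theta_+}$.

### Step 6. Curvature

Suppose the curvature estimate fails. Then there are configurations as in Theorem C, and points $p_k\in M_k$, with
$$\operatorname{dist}(p_k,\Gamma_k\cap B_{1/2})\to0,\qquad |A|(p_k)\to\infty.$$
Put $s_k=|A|(p_k)^{-1/2}$. Let $x_k$ maximize $|A|(x)(s_k-|x-p_k|)$ on $M_k\cap\overline{B_{s_k}(p_k)}$, and let $\lambda_k=|A|(x_k)\to\infty$. The hypersurfaces $\widetilde M_k=\lambda_k(M_k-x_k)$ have $|A|(0)=1$, and $|A|\le2$ on balls of radii tending to infinity.

We claim that a subsequence of $\widetilde M_k$ converges as sets to a subset of a hyperplane. Let $d_k=\operatorname{dist}(x_k,\Gamma_k)$, so $d_k\to0$. After passing to a subsequence there are two cases.

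- If $\lambda_kd_k$ is bounded, the claim is Step 5, applied at scale $1/\lambda_k$.
- If $\lambda_kd_k\to\infty$, apply Step 5 at scale $d_k$. It shows that $2(M_k-x_k)/d_k$ is $(\varepsilon_k,\delta)$-flat for some $\varepsilon_k\to0$. The claim then follows from Lemma 5.3.

By the curvature bound, the sheet of $\widetilde M_k$ through $0$ is a graph with bounded $C^2$ norm. Its domain is a disc of fixed radius, or the part of such a disc cut off by the projection of the rescaled $\Gamma_k$. In the second case, that part of the boundary and the boundary values on it are bounded in $C^{2,\alpha}$.

Equation (5) is uniformly elliptic, with coefficients bounded in $C^{0,\alpha}$. The interior and boundary Schauder estimates therefore give $C^2$ convergence near $0$, along a subsequence. The limit lies in a hyperplane and has $|A|(0)=1$, a contradiction. This proves the curvature estimate.

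It remains to show that there is only one sheet. If not, there is a boundary sequence for which $M_k\cap B_1$ is not a single graph. By the estimate just proved, $|A|\to0$ locally uniformly along this sequence.

So the points at bounded intrinsic distance from $\partial M_k$ form, on bounded sets, a single graph converging to a half-hyperplane. Any other points of $M_k\cap B_1$ have intrinsic distance from $\partial M_k$ tending to infinity. Their sheets converge to a full hyperplane contained in $S$. This is impossible, since $S$ lies in a wedge. ∎

## References

[A75] W. K. Allard, *On the first variation of a varifold: boundary behavior*, Ann. of Math. 101 (1975).

[A86] W. K. Allard, *An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled*, Proc. Sympos. Pure Math. 44 (1986).

[DDH] G. De Philippis, A. De Rosa, J. Hirsch, *The area blow up set for bounded mean curvature submanifolds with respect to elliptic surface energy functionals*, arXiv:1901.03514.

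[DDL] G. De Philippis, A. De Rosa, Y. Li, *Existence and regularity of min-max anisotropic minimal hypersurfaces*, arXiv:2409.15232.

[DFT] A. De Rosa, B. Firester, R. Tsiamis, *Regularity of varifolds with bounded anisotropic first variation*, arXiv:2609.20459.

[DGPR] G. De Philippis, L. Gennaioli, A. Pigati, F. Rindler, *Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael–Simon inequality*, arXiv:2609.34573.

[DR] A. De Rosa, R. Resende, *Boundary regularity for anisotropic minimal Lipschitz graphs*, Comm. Partial Differential Equations 49 (2024).

[FT] B. Firester, R. Tsiamis, *The anisotropic Michael–Simon inequality*, arXiv:2608.31164.

[H] R. Hardt, *On boundary regularity for integral currents or flat chains modulo two minimizing the integral of an elliptic integrand*, Comm. Partial Differential Equations 2 (1977).

[JKL] J. Jakimiuk, S. Kolasiński, M. Leśniak, *Geometry of the atomic condition*, arXiv:2607.22782.

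[R] B. Raiţă, *Potentials for $\mathcal A$-quasiconvexity*, Calc. Var. Partial Differential Equations 58 (2019).

[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

[SW] B. Solomon, B. White, *A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals*, Indiana Univ. Math. J. 38 (1989).

[Sw] K. J. Swanepoel, *Balancing unit vectors*, J. Combin. Theory Ser. A 89 (2000).

[W] B. White, *Controlling area blow-up in minimal or bounded mean curvature varieties*, J. Differential Geom. 102 (2016), arXiv:1207.3448.

[X] *The anisotropic Weyl law and Grassmannian equidistribution*, arXiv:2610.18599.
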